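\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[small,bf,hang]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Towards the Minimality of the Georges--Kelmans Graph without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf keywords: } hamiltonian cycle, bipartite, cubic, reducible subgraph, Tutte's conjecture

\begin{abstract}
Brinkmann, Goedgebeur and McKay proved, using more than 100 CPU years, that every
3-connected bipartite cubic graph with fewer than 50 vertices is hamiltonian.
This article comes from an attempt to find a simpler proof of their theorem.
The attempt falls short of the full statement: what we obtain is a short
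computer-free proof for graphs with at most 24 vertices. We show that a smallest
counterexample in this range would contain one of two small subgraphs, and that
each of them can be reduced.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, except where we speak of multigraphs. A graph is
\emph{bicubic} if it is bipartite and cubic, and its two colour classes are called
black and white. A \emph{hexagon} is a cycle of length~6. For a non-empty proper
subset $S$ of the vertices, the \emph{cut} $\delta(S)$ consists of the edges with
exactly one end in~$S$. It is \emph{non-trivial} if both of its sides have more than
one vertex. We use the standard fact that a loopless cubic multigraph on more than two
vertices is simple and 3-connected if and only if all its cuts have at least three edges.

Tutte's conjecture~\cite{tutte} of 1971 asserts that 3-connected bicubic graphs are
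hamiltonian. The first counterexample is due to Horton~\cite[p.~240]{bondy}, and one
with 50 vertices was found by Georges~\cite{georges} and by Kelmans~\cite{kelmans}.
In the other direction, Kelmans~\cite{kelmans} reports that he and Lomonosov proved the
conjecture up to 30 vertices; we know of no published account of their argument.
Knauer and Valicov~\cite{knauer} reached 40 vertices by computer.
Finally, Brinkmann, Goedgebeur and McKay~\cite{bgm} showed that no counterexample has
fewer than 50 vertices, and that any counterexample on 50 vertices other than the
Georges--Kelmans graph has girth and cyclic connectivity~6. Their proof combines
reductions with several very large exhaustive searches.

Our aim was a simpler proof of that theorem, and {\bf we achieve this only in part}.
The orders 26 to 48 and the assertion about order 50 are not proved here. For those,
the proof in~\cite{bgm} remains the only complete one we know. Our result is the following.

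\begin{theorem}\label{thm:main}
Every 3-connected bicubic graph with at most 24 vertices is hamiltonian.
\end{theorem}

The statement is weaker than those of \cite{bgm,kelmans,knauer}, so the contribution
lies only in the proof, which can be checked entirely by hand. It uses no result
of those articles. The only classification it takes from the literature is the classical
uniqueness of the configuration~$8_3$, stated in the proof of Lemma~\ref{lem:16}.

The proof is built on the two graphs in Figure~\ref{fig:two}. The graph $\Theta$
consists of three internally disjoint paths of length~3 with the same ends. The graph $L$
consists of two hexagons that share one edge and no further vertex. A count of paths
shows that a bicubic graph of girth at least 6 on at most 24 vertices contains $\Theta$
or~$L$. Removing that subgraph leads to a graph on at most 16 vertices, where we have
enough control over hamiltonian cycles to put the subgraph back.

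\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small}]
\node[v] (p) at (0,0) {$p$};
\node[v] (q) at (3.9,0) {$q$};
\foreach \i/\y in {1/1,2/0,3/-1}{
  \node[v] (s\i) at (1.3,\y) {$a_{\i}$};
  \node[v] (t\i) at (2.6,\y) {$b_{\i}$};
  \draw (p)--(s\i)--(t\i)--(q);
}
\foreach \i in {1,2,3,4,5}{
  \node[v] (a\i) at (5+1.2*\i,0.7) {$a_{\i}$};
  \node[v] (b\i) at (5+1.2*\i,-0.7) {$b_{\i}$};
}
\draw (a1)--(a2)--(a3)--(a4)--(a5);
\draw (b1)--(b2)--(b3)--(b4)--(b5);
\draw (a1)--(b1) (a3)--(b3) (a5)--(b5);
\end{tikzpicture}
\caption{The graphs $\Theta$ (left) and $L$ (right).}
\label{fig:two}
\end{figure}

Several ingredients have been used before. We say that a graph has \emph{property
$H^{+-}$} if for any two distinct edges $e,f$ it has a hamiltonian cycle through $e$ that
avoids~$f$. Properties of this kind are familiar from the planar case, in particular from
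the work of Holton, Manvel and McKay~\cite{hmm}. The behaviour of $H^{+-}$ at 3-edge cuts
(Lemma~\ref{lem:3cut}) is treated by Gorsky, Steiner and Wiederrecht~\cite{gsw}.
The contraction of a 4-cycle (Lemma~\ref{lem:4cycle}) appears in van Zuylen~\cite{zuylen}, and
Knauer and Valicov~\cite{knauer} used it to show that a smallest counterexample has girth
at least~6. Our reductions of $\Theta$ and $L$ are modelled on the reduction of an
8-cycle in~\cite{bgm}. For completeness we prove all of these steps.

Section~\ref{sect:small} establishes the properties of small graphs that we need.
In Section~\ref{sect:minimal} we apply them to a smallest counterexample and prove
Theorem~\ref{thm:main}.

\section{Hamiltonian cycles in bicubic graphs with at most 16 vertices}
\label{sect:small}

We start with two standard counting arguments.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{itemize}
\itemsep=0pt
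\item[(a)] Let $\delta(S)$ be a cut of a bicubic graph. If it has at most two edges, then
$S$ has equally many vertices of each colour. If it has three edges, then their ends in
$S$ all have the same colour.
\item[(b)] A bipartite graph with $k$ vertices of each colour and no 4-cycle has at most
$k(k+5)/4$ edges. For $k=3,4,5$ it therefore has at most $3k-3$ edges. If it has exactly
$3k-3$ edges, then it is a hexagon when $k=3$ and it is $\Theta$ when $k=4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\beta$ edges of the cut have a black end in $S$ and let $\omega$ have a white end
in~$S$. Summing degrees over each colour class of $S$ shows that $\beta-\omega$ is three
times the excess of black over white vertices in~$S$. Both statements follow.

(b) Let there be $m$ edges, and let the white vertices have degrees $d_1,\dots,d_k$.
Two black vertices have at most one common neighbour. Also $\binom d2\ge 2d-3$ for all integers $d\ge0$,
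with equality only for $d=2,3$. Hence
\[
2m-3k\;\le\;\sum_{i}\binom{d_i}{2}\;\le\;\binom k2 ,
\]
which gives the bound. For $(k,m)=(3,6)$ and $(4,9)$ both inequalities are equalities.
The white degrees are then $2,2,2$ and $3,2,2,2$, respectively, and any two black
vertices have exactly one common neighbour. This describes the hexagon and~$\Theta$.
\end{proof}

\begin{lemma}\label{lem:3cut}
Let $G$ be a 3-connected bicubic graph with a non-trivial 3-edge cut, and let $G_1,G_2$
be the graphs obtained by contracting one side or the other to a vertex. Then $G_1$ and $G_2$ are
3-connected bicubic graphs smaller than~$G$, and the following hold.
\begin{itemize}
\itemsep=0pt
\item[(a)] If $G_1$ is hamiltonian and $G_2$ has property $H^{+-}$, then $G$ is hamiltonian.
\item[(b)] If $G_1$ and $G_2$ both have property $H^{+-}$, then so does $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $G_i$ is bipartite by Lemma~\ref{lem:count}(a), and its cuts are cuts of~$G$. This
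proves the first statement. We regard the three cut edges as edges of both $G_1$ and~$G_2$.
A hamiltonian cycle of $G_i$ avoids exactly one of them, and hamiltonian cycles of $G_1$
and $G_2$ that avoid the same one combine to a hamiltonian cycle of~$G$. This gives~(a).

For (b), let $e,f$ be distinct edges of $G$, say with $f$ in~$G_1$. Take a hamiltonian
cycle of $G_1$ that avoids $f$ and, if $e$ is an edge of $G_1$, contains~$e$. Let $g$ be the
cut edge that it avoids. Combine it with a hamiltonian cycle of $G_2$ that avoids $g$ and,
if $e$ is not an edge of $G_1$, contains~$e$.
\end{proof}

Let $Q=v_1v_2v_3v_4$ be a 4-cycle in a bicubic graph~$G$, and let $h_i$ be the edge at
$v_i$ that is not in~$Q$. We form $G_Q$ by identifying $v_1,v_3$ to a vertex $x$,
identifying $v_2,v_4$ to a vertex $y$, and replacing the edges of $Q$ by a single edge~$xy$.

\begin{lemma}\label{lem:4cycle}
Let $G$ be a 3-connected bicubic graph with at least 8 vertices and no non-trivial
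3-edge cut, and let $Q$ be a 4-cycle of~$G$. Then $G_Q$ is a 3-connected bicubic graph.
For every hamiltonian cycle of $G_Q$ there is a hamiltonian cycle of $G$ that uses
the same edges of $E(G)\setminus E(Q)$.
\end{lemma}

\begin{proof}
Clearly $G_Q$ is cubic and bipartite. Suppose it has a cut $\delta(S)$ with at most two
edges. This is not a cut of $G$, so we may assume that $x\in S$ and $y\notin S$.
The set $A=S\setminus\{x\}$ is not empty, since $x$ has degree~3. Every edge of $G$
leaving $A$ is $h_1$, $h_3$, or an edge of $\delta(S)$ other than~$xy$. So at most three
edges leave $A$, and hence $|A|=1$. In the same way the other side consists of $y$ and one more
vertex. Then $G$ has 6 vertices, a contradiction.

Let $C$ be a hamiltonian cycle of~$G_Q$. If $C$ uses $xy$, then it uses exactly two of the
edges $h_i$, and these meet $Q$ in adjacent vertices. Join those vertices by the path of
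length~3 in~$Q$. If $C$ avoids $xy$, then in $G$ its edges form two paths, each joining a
vertex of $\{v_1,v_3\}$ to a vertex of $\{v_2,v_4\}$. They pair the vertices of $Q$
as one of the two perfect matchings of $Q$ does. Adding the other perfect matching gives a
hamiltonian cycle.
\end{proof}

\begin{lemma}\label{lem:14}
Every 3-connected bicubic graph with at most 14 vertices has property~$H^{+-}$.
\end{lemma}

\begin{proof}
Let $G$ be a smallest counterexample, with $2k$ vertices, and suppose that no hamiltonian
cycle contains $e$ and avoids~$f$. If $e$ and $f$ share an end, then no hamiltonian cycle
avoids $f$ at all. So we may choose $e$ disjoint from~$f$.

In $K_{3,3}$ one of the two perfect matchings containing $f$ misses $e$, and its complement
is a hexagon. Hence $k\ge4$. By Lemma~\ref{lem:3cut}(b), $G$ has no non-trivial 3-edge cut.
By Lemma~\ref{lem:4cycle} and minimality, every 4-cycle of $G$ contains $e$ or~$f$.
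Thus $K=G-e-f$ has $3k-2$ edges and no 4-cycle, and Lemma~\ref{lem:count}(b) gives
$k\in\{6,7\}$. We obtain a contradiction by finding a hamiltonian path of $K$ between the
ends of~$e$.

Call the black vertices \emph{points} and number them $1,\dots,k$. Identify each white
vertex with its set of neighbours in $K$, and call this set a \emph{block}. The blocks are
$k-2$ triples and two pairs, and two blocks share at most one point. Two points lie in
two blocks each, and the others lie in three. The edge $e$ joins one of these two points to
one of the two pairs.

\medskip\noindent\textit{Case 1: $k=6$.}
Three triples through one point would need seven points, so every point is in exactly two
of the four triples. The six points thus correspond to the six ways of choosing two triples.
We can label them so that the triples are $135$, $146$, $236$, $245$ and the pairs are $12$ and~$34$.

\medskip
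For $k=7$ the five triples have 15 incidences, so some point is in three of them.
Let these be $127$, $347$, $567$. Each of the other two takes one point from each of
$12$, $34$, $56$. We may assume that one is $135$ and that the other is $246$ or~$146$.

\medskip\noindent\textit{Case 2: $k=7$ and the last triple is $246$.}
The pairs not contained in a triple are the edges of the hexagon $1,4,5,2,3,6$.
Each of its points is already in two triples, so the two pairs of $K$ are disjoint.
The 12 permutations that permute the sets $12$, $34$, $56$ and preserve $\{135,246\}$ induce all
symmetries of this hexagon. So we may assume that the pairs are $14,23$ or $14,25$.

\medskip\noindent\textit{Case 3: $k=7$ and the last triple is $146$.}
The pairs not contained in a triple are $23$, $26$, $36$, $24$, $25$, $45$. The point $2$ is in
only one triple, so it is in at least one pair of~$K$. Each of $3,4,5,6$ is in at most one.
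The set of triples is preserved by $(17)(36)$, $(17)(45)$ and $(34)(56)$. So we may assume that
one pair is $23$ and that the other is $24$, $26$ or~$45$.

\medskip
Table~\ref{tab:paths} gives the required paths. In each case, the listed automorphisms of
$K$ reduce the four choices for $e$ to those shown. The exception is the last case, where
only two choices exist: the point $2$ is adjacent to $23$ in $K$, so $e$ and $f$ must
join $2$ to $45$ and $6$ to~$23$.
\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{ccll}
Case & Pairs & Automorphisms & Hamiltonian path of $K$ between the ends of $e$\\
\midrule
1 & 12, 34 & $(12)(56)$, $(13)(24)$ & 5, 135, 3, 34, 4, 245, 2, 236, 6, 146, 1, 12\\
\midrule
2 & 14, 23 & $(12)(34)(56)$, $(13)(24)$ & 5, 567, 6, 246, 2, 23, 3, 135, 1, 127, 7, 347, 4, 14\\
2 & 14, 25 & $(12)(36)(45)$ & 3, 347, 4, 246, 6, 567, 7, 127, 2, 25, 5, 135, 1, 14\\
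  &        &                & 6, 246, 2, 25, 5, 567, 7, 127, 1, 135, 3, 347, 4, 14\\
\midrule
3 & 23, 24 & $(34)(56)$ & 5, 135, 1, 146, 6, 567, 7, 127, 2, 24, 4, 347, 3, 23\\
  &        &            & 6, 146, 1, 135, 5, 567, 7, 127, 2, 24, 4, 347, 3, 23\\
3 & 23, 26 & $(17)(36)$, $(17)(45)$ & 4, 146, 6, 26, 2, 127, 1, 135, 5, 567, 7, 347, 3, 23\\
3 & 23, 45 & & 2, 23, 3, 347, 4, 146, 6, 567, 7, 127, 1, 135, 5, 45\\
  &        & & 6, 146, 4, 45, 5, 567, 7, 347, 3, 135, 1, 127, 2, 23
\end{tabular}
\caption{The paths for Lemma~\ref{lem:14}. Points and blocks alternate.}
\label{tab:paths}
\end{table}

\begin{lemma}\label{lem:16}
For any three distinct edges of a 3-connected bicubic graph $G$ with at most 16 vertices,
some hamiltonian cycle contains at least two of them.
\end{lemma}

\begin{proof}
In a cubic graph with property $H^{+-}$, any two edges $e,f$ lie on a common hamiltonian
cycle: take one that contains $e$ and avoids an edge other than $e$ adjacent to~$f$.
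By Lemmas~\ref{lem:3cut}(b) and~\ref{lem:14} we may therefore assume that $G$ has 16
vertices and no non-trivial 3-edge cut.

Suppose that $G$ has a 4-cycle~$Q$. Then $G_Q$ has property $H^{+-}$ by
Lemmas~\ref{lem:4cycle} and~\ref{lem:14}. If two of the three edges are not in $Q$, take
a hamiltonian cycle of $G_Q$ through both and apply Lemma~\ref{lem:4cycle}. Otherwise two
of them are in $Q$, and we can label $Q$ so that they lie on the path $v_1v_2v_3v_4$.
Lemma~\ref{lem:4cycle} gives a hamiltonian cycle of $G$ through $h_1$ that avoids~$h_2$.
It contains $v_1v_2$ and $v_2v_3$. It therefore avoids $v_1v_4$, and so it contains~$v_3v_4$.

If $G$ has no 4-cycle, it is the incidence graph of a configuration $8_3$. This is a system of
8 triples on 8 points in which each point is in three triples and two triples share at most one point.
Up to isomorphism there is only one such system, the M\"obius--Kantor configuration
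(see~\cite[pp.~67--68]{gruenbaum}). So we may take the triples to be $B_i=\{i,i+1,i+3\}$ for
$i\in\mathbb Z_8$. The cycles $0,B_0,1,B_1,2,\dots$ and $0,B_0,3,B_3,6,\dots$ are
hamiltonian and together contain every edge. One of them contains two of the three given edges.
\end{proof}

The last lemma of this section will show that our reduced graphs are 3-connected.

\begin{lemma}\label{lem:conn}
Let $G'$ be a bicubic graph with at most 16 vertices, and let $N$ be a set of edges such
that $G'-N$ has no 4-cycle. Suppose that $\delta(S)$ has at most two edges. Then $S$ has
$k$ vertices of each colour for some $k\in\{3,4,5\}$, and $G'[S]$ has at least $3k-1$ edges,
at least two of which are in~$N$. In particular, $G'$ is 3-connected if $|N|\le3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}(a), $S$ has the same number $k$ of vertices of each colour.
Summing degrees shows that $G'[S]$ has at least $3k-1$ edges, so $3k-1\le k^2$ and $k\ge3$.
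The same holds for the complement of $S$, so $k\le5$. By Lemma~\ref{lem:count}(b), at most
$3k-3$ edges of $G'[S]$ are outside~$N$. Applying this to both sides of the cut gives $|N|\ge4$.
\end{proof}

\section{The structure of a smallest counterexample}
\label{sect:minimal}

By a \emph{smallest counterexample} we mean a non-hamiltonian 3-connected bicubic graph
with as few vertices as possible. If $v$ has degree~2 in a subgraph under discussion, then
$v'$ denotes its third neighbour in the whole graph.

We make repeated use of one observation. In a bipartite graph without 4-cycles, distinct
paths of length~3 with the same ends are internally disjoint. So two such paths form a
hexagon, and three form a copy of~$\Theta$.

\begin{lemma}\label{lem:theta}
A smallest counterexample with at most 24 vertices has girth at least 6 and does not
contain~$\Theta$.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. It has at least 8 vertices, since $K_{3,3}$ is hamiltonian.
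Suppose that it has a non-trivial 3-edge cut. The orders of the two contractions sum to at
most 26, so one of them has property $H^{+-}$ by Lemma~\ref{lem:14}. The other is
hamiltonian by minimality, and Lemma~\ref{lem:3cut}(a) gives a contradiction. So there is no such
cut, and Lemma~\ref{lem:4cycle} and minimality show that $G$ has no 4-cycle.

Now suppose that $G$ contains $\Theta$, labelled as in Figure~\ref{fig:two}. As there are no 4-cycles,
this subgraph is induced, the six vertices $a_i',b_i'$ are distinct, and $a_i'$ is not
adjacent to~$b_i'$. Delete the vertices of $\Theta$ and add the edges $g_i=a_i'b_i'$ for $i=1,2,3$.
The result is a bicubic graph with at most 16 vertices, which is 3-connected by
Lemma~\ref{lem:conn}. By Lemma~\ref{lem:16} it has a hamiltonian cycle $C$ containing at
least two of the~$g_i$.

If $C$ contains exactly two, say $g_1$ and $g_2$, replace them by the paths
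\[
a_1'\,a_1\,p\,a_3\,b_3\,q\,b_1\,b_1' \qquad\text{and}\qquad a_2'\,a_2\,b_2\,b_2'.
\]
If $C$ contains all three, orient it so that two of them, say $g_1$ and $g_2$, are traversed
from $a_i'$ to~$b_i'$. Then $C-g_1-g_2$ consists of a path from $b_1'$ to $a_2'$ and a path
from $b_2'$ to~$a_1'$. Adding the paths $a_1'\,a_1\,p\,a_2\,a_2'$ and $b_1'\,b_1\,q\,b_2\,b_2'$
joins these into a single cycle, in which we replace $g_3$ by $a_3'\,a_3\,b_3\,b_3'$.
In both cases we get a hamiltonian cycle of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unavoidable}
Every bicubic graph with girth at least 6 and at most 24 vertices contains $\Theta$ or~$L$.
\end{lemma}

\begin{proof}
Suppose that it contains neither. Then any two vertices are joined by at most two paths of
length~3, so each such path lies on at most one hexagon.

There are 12 paths of length~3 starting at a vertex~$v$. They end at vertices of the other
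colour that are not adjacent to $v$, and there are at most $12-3=9$ of these. So at least
three vertices are reached twice, and $v$ lies on at least three hexagons.

Say that two hexagons through an edge $uv$ \emph{diverge} at $uv$ if they leave $u$ by
different edges and also leave $v$ by different edges. A common vertex of two such hexagons,
other than $u$ and $v$, would create a 4-cycle. So they would form a copy of $L$, and
therefore no two hexagons diverge. The four paths of length~3 with middle edge $uv$ fall into
two pairs, where the paths of a pair have no edge in common but~$uv$. At most one path of each
pair lies on a hexagon. Hence every edge lies on at most two hexagons.

A hexagon through $v$ uses two of the three edges at~$v$. It follows that every vertex lies
on exactly three hexagons and every edge on exactly two. Each edge at $v$ is thus missed by
exactly one of the hexagons through $v$, so these three hexagons use three different pairs of
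edges at~$v$. This holds at every vertex, so the two hexagons through any edge diverge at
that edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a smallest counterexample $G$ has at most 24 vertices. By
Lemmas~\ref{lem:theta} and~\ref{lem:unavoidable}, $G$ contains no 4-cycle and no $\Theta$,
but it does contain~$L$. We use the labels of Figure~\ref{fig:two}.

\medskip\noindent\textit{Claim 1:}
Every copy of $L$ in $G$ is induced. For $i\in\{1,2,4,5\}$ the vertices $a_i'$ and $b_i'$ are
not adjacent, and each of $a_2',b_2',a_4',b_4'$ has only one neighbour in~$L$.

\smallskip\noindent\textit{Proof:}
Non-adjacent vertices of $L$ with different colours are at distance~3 in $L$, except for
the pairs $a_1,b_5$ and $b_1,a_5$. An edge between vertices at distance~3 would create a
4-cycle. An edge $a_1b_5$ would give a third path of length~3 from $a_1$ to~$b_3$, and $b_1a_5$ is
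symmetric. So $L$ is induced.

An edge $a_i'b_i'$ would create a 4-cycle if $i\in\{1,5\}$, and a third path of length~3 from $a_i$
to $b_i$ if $i\in\{2,4\}$. A second neighbour of $a_2'$ in $L$ would have to be $a_4$, $b_1$ or~$b_5$.
The first two would create a 4-cycle, and the last would give a third path of length~3 from $a_3$
to~$b_5$. The vertices $b_2',a_4',b_4'$ are symmetric to~$a_2'$. This proves Claim~1.

\medskip
Form $G'$ by deleting the vertices of $L$ and adding the edges $g_i=a_i'b_i'$ for $i\in\{1,2,4,5\}$.
This is a bipartite cubic multigraph with at most 14 vertices. By Claim~1 it is simple
unless $g_1$ and $g_5$ are parallel.

\medskip\noindent\textit{Claim 2:}
$G'$ has a hamiltonian cycle through $g_1$ that avoids~$g_5$.

\smallskip\noindent\textit{Proof:}
Suppose first that $G'$ is simple. By Lemma~\ref{lem:14} it is enough to show that $G'$ is
3-connected. If it is not, apply Lemma~\ref{lem:conn} with $N=\{g_1,g_2,g_4,g_5\}$ to both
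sides of a cut with at most two edges. Each side contains exactly two edges of $N$ and has 6 or 8
vertices. Let $S$ be the side containing~$g_1$. By Lemma~\ref{lem:count}(b), the subgraph
$G'[S]-N$ of $G$ is a hexagon or~$\Theta$, and the latter is excluded. So $a_1'$ and $b_1'$,
being non-adjacent in $G$ and of different colours, are opposite vertices of a hexagon of~$G$. The path
$a_1'\,a_1\,b_1\,b_1'$ extends this hexagon to a copy of $\Theta$, a contradiction.

Now suppose that $g_1$ and $g_5$ are parallel, and put $a_6=a_1'=a_5'$ and $b_6=b_1'=b_5'$.
Let $W$ be the subgraph of $G$ formed by the hexagons $a_1\dots a_6$ and $b_1\dots b_6$ and the
edges $a_1b_1$, $a_3b_3$, $a_5b_5$. Adding 2 to all indices modulo~6 is an automorphism of $W$.
It gives three copies of $L$ in $W$, and any two vertices of $W$ lie in a common copy.
Applying Claim~1 to these copies shows that $W$ is induced and that $g_2$, $g_4$ and
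$g_6=a_6'b_6'$ are distinct and are not edges of~$G$.

Deleting the vertices of $W$ from $G$ and adding $g_2,g_4,g_6$ therefore gives a bicubic graph with at most
12 vertices. It is 3-connected by Lemma~\ref{lem:conn}, so by Lemma~\ref{lem:14} it has a
hamiltonian cycle through~$g_6$. Replace $g_6$ by the path $a_6'\,a_6\,b_6\,b_6'$ with middle
edge~$g_1$. This gives the required cycle of $G'$ and proves Claim~2.

\medskip
Let $C$ be the cycle given by Claim~2. For each $i\in\{1,2,4\}$ with $g_i$ in $C$, let $j$ be the
least element of $\{2,4\}$ such that $j>i$ and $g_j$ is in $C$, and put $j=6$ if there is none.
Then $j-1\in\{1,3,5\}$, so $a_{j-1}b_{j-1}$ is an edge of~$L$. Replace $g_i$ by the path
\[
a_i'\;a_i\;a_{i+1}\dots a_{j-1}\;b_{j-1}\dots b_{i+1}\;b_i\;b_i' .
\]
Since $g_1$ is in $C$, the interiors of these paths partition the vertices of~$L$.
The result is a hamiltonian cycle of $G$, which is the final contradiction.
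\end{proof}

\begin{remark}
The bound 24 is needed in two places. For 26 vertices the reductions of $L$ and $\Theta$ leave
16 and 18 vertices, which is beyond Lemmas~\ref{lem:14} and~\ref{lem:16}, and the count in
Lemma~\ref{lem:unavoidable} gives only two hexagons through each vertex. Moreover, there is a
bicubic graph of girth 8 on 30 vertices, the Tutte--Coxeter graph. So subgraphs built from hexagons
cannot be unavoidable in the whole range covered by~\cite{bgm}.
\end{remark}

\end{document}
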